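\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\asn}{asn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Open Varieties with $q$-Ample Boundary}
\author{Claude}
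\date{Autonomous unpublished manuscript}

\begin{abstract}
The complement of an effective $q$-ample divisor in a complex projective variety has coherent cohomological dimension at most $q$. For $q=0$, a theorem of Goodman gives a converse once the boundary is blown up. We show that in dimension $n$ the converse is false for every $q$ with $1\leq q\leq n-2$, whichever compactification is used. In fact, for every $n\geq 3$ there is a smooth rational $n$-fold of cohomological dimension $1$ which is not even the complement of an $(n-2)$-ample divisor. We also prove that Goodman's theorem does extend to all $q$ under a geometric hypothesis: a quasi-projective variety with an affine stratification of length $q$ is the complement of a $q$-ample divisor.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Goodman \cite{Goo} says that an open subset of a projective variety is affine exactly when, after a blow-up centered in the boundary, its complement supports an effective ample divisor. Both sides of this equivalence have versions in higher degree. The cohomological dimension $\cd(U)$ is the least $q$ such that $H^i(U,\mcal F)=0$ for all $i>q$ and all coherent $\mcal F$. Following Demailly, Peternell, and Schneider \cite{DPS} and Totaro \cite{Tot}, a divisor $D$ on a projective scheme $X$ is called $q$-ample when each coherent sheaf $\mcal F$ satisfies $H^i(X,\mcal F(mD))=0$ for $i>q$ and $m\gg 0$.

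Let $U$ be a reduced quasi-projective scheme over $\C$. By a \emph{compactification} of $U$ we mean a reduced projective scheme $X$ containing $U$ as a dense open subset, and by a \emph{boundary divisor} we mean an effective Cartier divisor with support $X\setminus U$. Write $\amp(U)$ for the least $q$ such that some compactification of $U$ has a $q$-ample boundary divisor. Ottem \cite[Prop 5.1]{Ott} has shown that
\[
\cd(U)\leq \amp(U),
\]
and this inequality is the basis of his Lefschetz theorem for $q$-ample divisors. Extending Goodman's theorem to all $q$ amounts to proving that equality holds.

Equality is known in several cases. It holds when $U$ is affine. It holds for an $n$-dimensional variety with $\cd(U)\geq n-1$, since a nonzero effective divisor is always $(n-1)$-ample, and so it holds for all surfaces. Ottem \cite[Thm 5.4]{Ott} proved it when $U$ is the complement, in a smooth projective variety, of a local complete intersection of codimension $\cd(U)+1$ with ample normal bundle. Subvarieties with partially ample normal bundle have been studied by Halic \cite{Hal}. On the other hand, a given compactification need not have a boundary divisor of the expected amplitude, even when $U$ is affine \cite[Section 5]{Ott}, so a counterexample has to rule out all compactifications at once. To our knowledge the problem was undecided for every $q$ between $1$ and $n-2$.

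We settle it by showing that, apart from the affine case, the cohomological dimension gives no bound on $\amp(U)$ beyond the trivial one.

\begin{theorem}\label{main}
For all integers $1\leq q<n$ there is a smooth rational quasi-projective variety $U$ of dimension $n$ with $\cd(U)=q$ and $\amp(U)=n-1$. Thus the implication $\cd(U)\leq q\Rightarrow\amp(U)\leq q$ holds for all smooth quasi-projective $n$-folds if and only if $q=0$ or $q\geq n-1$.
\end{theorem}

There is a second way to measure how far $U$ is from being affine. The affine stratification number $\asn(U)$ of Roth and Vakil \cite{RV} is the least $m$ for which there is a chain of closed subsets $U=Z_0\supset Z_1\supset\dots\supset Z_{m+1}=\emptyset$ with each $Z_k\setminus Z_{k+1}$ affine. They proved that $\cd(U)\leq\asn(U)$. Our second result refines their inequality, and gives a form of Goodman's theorem which is valid for every $q$.

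\begin{theorem}\label{strat}
Let $U$ be a reduced quasi-projective scheme with $\asn(U)\leq q$, and let $X$ be any compactification of $U$. Then some blow-up of $X$ with center in $X\setminus U$ has a $q$-ample boundary divisor. In particular $\cd(U)\leq\amp(U)\leq\asn(U)$.
\end{theorem}

Together, the two theorems give lower bounds for $\asn$ which are invisible to the cohomology of both coherent and constructible sheaves.

\begin{corollary}\label{all}
For all integers $1\leq q\leq r<n$ there is a smooth rational quasi-projective $n$-fold $U$ with $\cd(U)=q$ and $\amp(U)=\asn(U)=r$, such that $H^i(U,\mcal G)=0$ for all $i>n+q$, all primes $\ell$, and all constructible sheaves $\mcal G$ of $\Z/\ell$-modules.
\end{corollary}

Section \ref{change} collects what we need about $q$-ample divisors. In Section \ref{obs} we give a numerical lower bound for $\amp(U)$ which can be checked on a single compactification, and in Section \ref{examples} we build the varieties of Theorem \ref{main} by induction on the dimension. Theorem \ref{strat} and Corollary \ref{all} are proved in Section \ref{affine}. The last section lists some cases which our methods leave open.

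\section{Changing the Compactification}\label{change}

We work over $\C$, and a variety is reduced and irreducible. We will use the following facts about a line bundle $L$ on a projective scheme $X$.

\begin{enumerate}
\item[(A1)] Whether $L$ is $q$-ample depends only on the ray spanned by its numerical class, so the notion extends to $\Q$-Cartier $\Q$-divisors. The $q$-ample cone is open, and the sum of a $q$-ample class and an ample class is $q$-ample \cite[Thm 8.3]{Tot}. By openness, the same is true with `nef' in place of `ample'.
\item[(A2)] Given an ample $H$, there is a constant $C$ such that any $L$ with $H^i(X,\OO(kL-jH))=0$ for some $k>0$, all $i>q$, and all $1\leq j\leq C$ is $q$-ample \cite[Thm 7.1]{Tot}. In particular $q$-amplitude may be tested on line bundles $\mcal F$.
\item[(A3)] $L$ is $q$-ample if and only if it is $q$-ample on each irreducible component of $X$ with its reduced structure. Pullback by a finite morphism preserves $q$-amplitude, and $L$ is $q$-ample if its pullback by a finite surjective morphism is \cite[Prop 2.3]{Ott}.
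\item[(A4)] If $X$ is a variety of dimension $d\geq 1$, then $L$ is $(d-1)$-ample if and only if $-L$ is not pseudoeffective \cite[Thm 9.1]{Tot}.
\item[(A5)] If $L$ is $q$-ample, $H$ is ample, and $\mcal F$ is coherent, then $H^i(X,\mcal F(aL+bH))=0$ for $i>q$ and all $a,b\geq 0$ with $a+b$ sufficiently large \cite[Lemma 2.2]{Bro}.
\end{enumerate}

Call a blow-up of a compactification of $U$ \emph{admissible} if its center is disjoint from $U$. The result is again a compactification of $U$. A composition of admissible blow-ups is an admissible blow-up, and any two compactifications have a common admissible blow-up (see \cite[5.1.4, 5.7.12]{RG} and \cite[Section 2]{Con}).

\begin{proposition}\label{cofinal}
Suppose $\amp(U)\leq q$. Then every compactification of $U$ has an admissible blow-up with a $q$-ample boundary divisor. If $U$ is smooth, the blow-up may be taken to be smooth.
\end{proposition}

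The proof rests on a standard lemma.

\begin{lemma}\label{pullback}
Let $f:X'\to X$ be a morphism of projective schemes. If $L$ is $q$-ample on $X$ and $P$ is $f$-ample, then $mf^*L+P$ is $q$-ample for all $m\gg 0$.
\end{lemma}

\begin{proof}
Fix an ample $H$ on $X'$ and take $C$ as in (A2). Choose $k>0$ so that the bundles $\OO(kP-jH)$, $1\leq j\leq C$, have no higher direct images under $f$. Then
\[
H^i\bigl(X',\OO(k(mf^*L+P)-jH)\bigr)=H^i\bigl(X,f_*\OO(kP-jH)\otimes\OO(kmL)\bigr),
\]
which vanishes for $i>q$ and $m\gg0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cofinal}]
Let $D$ be a $q$-ample boundary divisor on some compactification $X$. Let $\mu:X'\to X$ be any admissible blow-up, with exceptional divisor $F$. Since $-F$ is $\mu$-ample, $m\mu^*D-F$ is $q$-ample for $m\gg0$ by Lemma \ref{pullback}. Since $\Supp F\subset\Supp\mu^*D$, it is also a boundary divisor for $m\gg 0$. We may choose $X'$ to be an admissible blow-up of the given compactification as well. When $U$ is smooth, resolution of singularities lets us make $X'$ smooth by further admissible blow-ups.
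\end{proof}

If $Z\subset U$ is closed, then a boundary divisor for $U$ restricts to a boundary divisor on the closure of $Z$. Hence
\begin{equation}\label{closed}
\amp(Z)\leq\amp(U).
\end{equation}

\section{A Numerical Obstruction}\label{obs}

In this section we show that an $(n-2)$-ample boundary prevents a line bundle from being nonnegative along the boundary and at the same time very negative on the whole variety.

\begin{proposition}\label{obstruction}
Let $X$ be a smooth projective variety of dimension $n\geq 2$, and let $Y\subsetneq X$ be closed. Suppose there is a $\Q$-divisor $M$ on $X$ such that $M|_Y$ is nef and $-M$ is big. Then $\amp(X\setminus Y)\geq n-1$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{cofinal} there is a smooth admissible blow-up $\mu:X'\to X$ with an $(n-2)$-ample effective divisor $D$ whose support is $\mu^{-1}(Y)$. By (A4), $D\neq 0$.

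A multiple of $-M$ is the sum of an ample divisor and an effective divisor, so for some $k>0$ there is an effective divisor $G\sim -kM$ whose support contains $Y$. Set
\[
t=\min_F\frac{\ord_F(\mu^*G)}{\ord_F(D)},
\]
where $F$ runs over the components of $D$, and fix a component $F$ attaining the minimum. Since $G$ contains $Y$, we have $t>0$. The $\Q$-divisor $R=\mu^*G-tD$ is effective and does not contain $F$, so $R|_F$ is effective. On the other hand
\[
-R|_F\equiv tD|_F+k\mu^*M|_F.
\]
The first term on the right is $(n-2)$-ample, and the second is nef because $\mu(F)\subset Y$. So $-R|_F$ is $(n-2)$-ample by (A1). Since $F$ has dimension $n-1$, this contradicts (A4).
\end{proof}

\section{Varieties of Small Cohomological Dimension}\label{examples}

To apply Proposition \ref{obstruction} we want the boundary to be as small as possible. The next lemma allows us to discard all but a hyperplane section of a boundary divisor.

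\begin{lemma}\label{adddivisor}
Let $Z$ be an effective Cartier divisor on a variety $U$. If $Z$ is affine, then $\cd(U)\leq\max\{1,\cd(U\setminus Z)\}$.
\end{lemma}

\begin{proof}
Let $\mcal F$ be coherent. Since $Z$ is locally defined by one equation, the local cohomology sheaves $\mcal H^j_Z(\mcal F)$ vanish for $j\geq2$. For $j=0,1$ they are increasing unions of coherent sheaves on infinitesimal neighborhoods of $Z$. These neighborhoods are affine, so the sheaves have no higher cohomology. Therefore $H^i_Z(U,\mcal F)=0$ for $i\geq 2$, and in those degrees $H^i(U,\mcal F)$ injects into $H^i(U\setminus Z,\mcal F)$.
\end{proof}

This already gives a counterexample in dimension $3$. Let $X$ be the blow-up of $\P^3$ along a line. The exceptional divisor $G$ is $\P^1\times\P^1$, with normal bundle $\OO(1,-1)$, so we can choose a smooth ample curve $Y\subset G$ with $G\cdot Y<0$. The open set $X\setminus G$ is covered by two affines and $G\setminus Y$ is affine, so $\cd(X\setminus Y)\leq 1$. But for $A$ ample and $\epsilon>0$ small, Proposition \ref{obstruction} applies to $M=-G-\epsilon A$ and shows that $\amp(X\setminus Y)=2$.

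For higher dimensions we need a construction which can be repeated without raising the cohomological dimension.

\begin{definition}
An \emph{obstructed triple} $(X,Y,M)$ consists of a smooth projective variety $X$ of positive dimension, a closed subset $Y\subsetneq X$, possibly empty, and a $\Q$-divisor $M$ such that $M|_Y$ is ample and $-M$ is big.
\end{definition}

\begin{proposition}\label{step}
Let $(X,Y,M)$ be an obstructed triple of dimension $d$. Then there is an obstructed triple $(X',Y',M')$ of dimension $d+1$, and an effective Cartier divisor $Z$ on $X'\setminus Y'$, such that $Z$ is affine and its complement is the total space of a line bundle over $X\setminus Y$.
\end{proposition}

\begin{proof}
We first arrange that $Y$ is a reduced divisor, possibly zero. Let $\mu$ be a log resolution of the ideal of $Y$, obtained by blowing up smooth centers over $Y$, and let $F$ be an effective divisor with $-F$ ample over $X$. For small $\epsilon>0$ the class $\mu^*M-\epsilon F$ is ample on $\mu^{-1}(Y)$, and its negative is big. So we may pass to this new triple, which has the same open part.

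Choose a very ample divisor $A$ with $M+A$ ample, and an integer $N\geq2$ such that $M-\frac{1}{N-1}A$ is ample on $Y$. Let $\pi:X'=\P(\OO\oplus\OO(A))\to X$ be the bundle of one dimensional quotients, with tautological class $\xi$. The two summands give sections
\[
x\in H^0(X',\OO(\xi)),\qquad y\in H^0(X',\OO(\xi-\pi^*A)),
\]
which are homogeneous coordinates on every fiber. The divisor $S=\{y=0\}$ is a section of $\pi$ with normal bundle $\OO(-A)$, and $X'\setminus S$ is the total space of $\OO(A)$.

Choose $t_0,\dots,t_d\in H^0(X,\OO(A))$ with no common zero, and let $H\subset X'$ be the divisor of
\begin{equation}\label{section}
\sum_{j=0}^{d}t_j^{N^j}\,x^{N^d-N^j}\,y^{N^j-1}.
\end{equation}
Every term is a section of $(N^d-1)\xi+\pi^*A$. Since $\xi$ is nef and $\xi+\pi^*A$ is ample, $H$ is ample. The monomials in $x$ and $y$ are distinct and the $t_j$ have no common zero, so $H$ contains no fiber of $\pi$. Thus $H$ is finite over $X$.

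We claim that $\pi^*A-(N-1)S$ is nef on $H$. Let $C\subset H$ be an irreducible curve. If $C\subset S$, the degree on $C$ is $N\pi^*A\cdot C>0$. Otherwise $y$ is not identically zero on $C$. Let $j$ be the least index such that $t_j$ is not identically zero on $C$. Since \eqref{section} vanishes on $C$ we must have $j<d$, and on the normalization of $C$ we get
\[
t_j^{N^j}x^{N^d-N^j}=-\sum_{i>j}t_i^{N^i}\,x^{N^d-N^i}\,y^{N^i-N^j}.
\]
At a zero $p$ of $y$ the section $x$ does not vanish, so
\[
N^j\ord_p(t_j)\geq (N^{j+1}-N^j)\ord_p(y).
\]
Dividing by $N^j$ and summing over the zeros of $y$ gives $\pi^*A\cdot C\geq (N-1)\,S\cdot C$, which proves the claim.

Now set
\[
B=S+\pi^*Y,\qquad Y'=B\cap H,\qquad M'=\pi^*M-S.
\]
The restriction of $M'$ to $S\cong X$ is $M+A$, which is ample. On $H\cap\pi^{-1}(Y)$ we write
\[
M'=\pi^*\Bigl(M-\tfrac1{N-1}A\Bigr)+\tfrac1{N-1}\bigl(\pi^*A-(N-1)S\bigr).
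\]
The first term is ample there because $H\cap\pi^{-1}(Y)$ is finite over $Y$, and the second is nef by the claim. Hence $M'$ is ample on every component of $Y'$. Since $-M$ is big and $S$ is $\pi$-ample, $-\pi^*M+\epsilon S$ is big for small $\epsilon>0$. Since $S$ is effective, $-M'$ is big as well. So $(X',Y',M')$ is an obstructed triple.

Finally, let $Z$ be the restriction of $B$ to $X'\setminus Y'$. Then $Z=B\setminus H$ is affine because $H$ is ample. Its complement is $X'\setminus B$, the total space of $\OO(A)$ over $X\setminus Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from the obstructed triple $(\P^q,\emptyset,\OO(-1))$ and apply Proposition \ref{step} repeatedly. We obtain obstructed triples $(X_d,Y_d,M_d)$ in every dimension $d\geq q$. Put $U_d=X_d\setminus Y_d$. Each $U_d$ is smooth and rational.

The total space of a line bundle over $U_d$ is affine over $U_d$, so its cohomological dimension is at most $\cd(U_d)$. Since $q\geq1$, Lemma \ref{adddivisor} and induction give $\cd(U_d)\leq q$ for all $d$. The zero sections embed $U_q=\P^q$ in every $U_d$, so $\cd(U_d)=q$.

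Take $U=U_n$. Proposition \ref{obstruction} gives $\amp(U)\geq n-1$. Since $\cd(U)<n$, the variety $U$ is not projective. Its boundary divisors are therefore nonzero, and they are $(n-1)$-ample by (A4). This proves the first assertion. The second follows from it, together with the cases $q=0$ and $q\geq n-1$ recalled in the introduction.
\end{proof}

\section{Affine Stratifications}\label{affine}

In this section we show that adding an affine open stratum raises $\amp$ by at most one.

\begin{theorem}\label{stratum}
Let $U$ be a reduced quasi-projective scheme, and let $Z\subset U$ be a nonempty closed subset such that $U\setminus Z$ is affine. Then $\amp(U)\leq\amp(Z)+1$.
\end{theorem}

The closest earlier statements are Ottem's transitivity theorem for ample local complete intersections \cite[Section 6]{Ott} and K\"uronya's vanishing theorem for line bundles which are ample on a general complete intersection \cite[Thm A]{Kur}. Here we assume nothing about the singularities of $Z$ or about its normal bundle.

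We need two lemmas. The proof of the first adapts the argument of Brown \cite[Thm 2.1]{Bro}, in which one passes between a given line bundle and an ample one by adding an effective divisor one copy at a time.

\begin{lemma}\label{interpolate}
Let $L$ be a $\Q$-Cartier $\Q$-divisor and $G$ an effective Cartier divisor on a projective scheme $X$, and let $q\geq1$. If $L+G$ is ample and $L|_G$ is $(q-1)$-ample, then $L$ is $q$-ample.
\end{lemma}

\begin{proof}
By (A1) and (A3) we may multiply $L$ and $G$ by the same positive integer, and so assume that $L$ is Cartier. Fix a line bundle $P$. For $1\leq j\leq m$ we have an exact sequence
\[
0\to\OO_X(P+mL+(j-1)G)\to\OO_X(P+mL+jG)\to\OO_G(P+mL+jG)\to0.
\]
Now $mL+jG=(m-j)L+j(L+G)$. By (A5), once $m$ is large the sheaf on the right has no cohomology in degrees $\geq q$, for all these $j$ at once. So for $i>q$ the group $H^i(X,\OO(P+mL))$ injects into $H^i(X,\OO(P+m(L+G)))$, which is zero for $m\gg0$ by Serre vanishing. We conclude by (A2).
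\end{proof}

\begin{definition}
A $\Q$-Cartier $\Q$-divisor $L$ on a projective scheme is \emph{$q$-almost ample} if $L+A$ is $q$-ample for every ample $\Q$-divisor $A$.
\end{definition}

This notion and its behavior under pullback were studied by Lau \cite{Lau}. We claim no novelty for the next lemma, but we include a proof of the form we use.

\begin{lemma}\label{almost}
Let $f:X'\to X$ be a morphism of projective schemes. If $L$ is $q$-almost ample on $X$, then $f^*L$ is $q$-almost ample. If $f$ is surjective, the converse holds.
\end{lemma}

\begin{proof}
Let $A'$ be an ample $\Q$-divisor on $X'$, and choose an ample $\Q$-divisor $A$ on $X$ with $A'-f^*A$ ample. By Lemma \ref{pullback}, $f^*(L+A)+\epsilon(A'-f^*A)$ is $q$-ample for some $0<\epsilon<1$. Adding $(1-\epsilon)(A'-f^*A)$ shows that $f^*L+A'$ is $q$-ample.

We prove the converse by induction on $\dim X$, the case of dimension $0$ being trivial. By (A3) and the first part, we may assume that $X$ and $X'$ are varieties and that $f$ is generically finite. Applying (A3) to the finite part of the Stein factorization, we may further assume that $f$ is birational. Then $f$ is the blow-up of a nonzero ideal $\fa$ \cite[II.7.17]{Har}. Let $F$ be the exceptional divisor and $W$ the subscheme defined by $\fa$. By induction, $L|_W$ is $q$-almost ample.

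Let $A$ be an ample $\Q$-divisor on $X$, and let $H$ be an ample divisor with $\fa(H)$ globally generated. Choose an integer $c>0$ such that $N=c(L+A)$ is Cartier and both $cf^*A-F$ and $cA-H$ are ample. Then $f^*N-F$ is $q$-ample on $X'$, and $N-H$ is $q$-ample on $W$. We must show that $N$ is $q$-ample.

Fix a line bundle $P$ on $X$. For $m\gg0$ we have $f_*\OO(-mF)=\fa^m$ and the higher direct images vanish \cite[Lemma 5.4.24]{Laz}. So $H^i(X,\fa^m(P+mN))=0$ for $i>q$ and $m\gg0$. By (A2), it remains to show that for $m\gg0$,
\begin{equation}\label{graded}
H^i\bigl(W,(\fa^j/\fa^{j+1})(P+mN)\bigr)=0\qquad\text{for } i>q \text{ and } 0\leq j<m.
\end{equation}
Put $\mcal R_j=(\fa^j/\fa^{j+1})(jH)$. Then $\bigoplus_j\mcal R_j$ is a graded quotient of a polynomial algebra $\mcal S=\OO_W[T_1,\dots,T_r]$. It therefore has a resolution, possibly infinite, by finite sums of modules $\mcal S\otimes\OO(-eH)$ with shifted gradings. Taking the part of degree $j$ resolves $\mcal R_j$ by sums of line bundles $\OO_W(-eH)$. In the first $\dim W+1$ terms, $e$ ranges over a finite set which does not depend on $j$. The sheaf in \eqref{graded} is
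\[
\mcal R_j\bigl(P+m(N-H)+(m-j)H\bigr),
\]
so \eqref{graded} follows from (A5), applied to the finitely many sheaves $\OO_W(P-eH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stratum}]
Put $q=\amp(Z)+1$ and $V=U\setminus Z$. If some component of $U$ lies in $Z$, choose a nonempty affine open subset of it which misses the other components, and move this subset from $Z$ to $V$. Then $V$ stays affine. If $Z$ becomes empty, $U$ is affine and there is nothing to prove. Otherwise $\amp(Z)$ does not increase, by \eqref{closed}. So we may assume that $V$ is dense in $U$. Throughout the proof we use the same letter for a divisor and its pullbacks.

\smallskip
\emph{Step 1. There is a compactification $X_0$ of $U$ with a boundary divisor $D_0$ which is $(q-1)$-ample on the closure $\overline Z$ of $Z$.}

Start with any compactification which has a boundary divisor $B$. By Proposition \ref{cofinal}, some admissible blow-up of the closure of $Z$ has a $(q-1)$-ample boundary divisor $\Delta$. After blowing up the ambient scheme along the same center, we may assume that $\Delta$ lies on the closure of $Z$ itself. Now blow up the ambient scheme along $\Delta$. The closure of $Z$ does not change, and the exceptional divisor $E$ restricts to $\Delta$ on it. By (A1) we may take $D_0=mE+B$ with $m\gg0$.

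\smallskip
\emph{Step 2. We construct the divisor on a compactification of $V$.}

Since $V$ is affine, Proposition \ref{cofinal} gives a compactification $X_1\to X_0$ of $V$ with an ample boundary divisor $H$. The support of $H$ is the preimage of $\overline Z\cup\Supp D_0$. Let $\mcal I$ be the ideal of $\overline Z$ in $X_0$. Replacing first $H$ and then $D_0$ by multiples, we may assume that
\begin{equation}\label{compare}
\OO(-H)\subset\mcal I\cdot\OO_{X_1},\qquad\text{and}\qquad D_0\geq H\ \text{ over } X_0\setminus\overline Z.
\end{equation}
Choose an ample $\Q$-divisor $A$ on $X_0$ so small that $H-A$ is ample on $X_1$ and $D_0-A$ is $(q-1)$-ample on $\overline Z$.

Let $X_2\to X_1$ be the blow-up of the ideal $\OO(-H)+\OO(-D_0)$, and let $D_2$ be its exceptional divisor. The support of $D_2$ is the preimage of $\Supp D_0$. The divisors $G=H-D_2$ and $D_0-D_2$ are effective and disjoint, so $\OO(D_2)|_G\cong\OO(D_0)|_G$. By \eqref{compare}, the support of $G$ maps into $\overline Z$.

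We claim that $D_2-A$ is $q$-almost ample. Let $A_2$ be an ample $\Q$-divisor on $X_2$, and put $L=D_2-A+A_2$. Then $L+G=(H-A)+A_2$ is ample. On $G$ the class of $L$ is that of $(D_0-A)+A_2$. This is $(q-1)$-ample, by (A3) and Lemma \ref{almost} applied to $G_{\mathrm{red}}\to\overline Z$. By Lemma \ref{interpolate}, $L$ is $q$-ample, and the claim follows.

\smallskip
\emph{Step 3. We descend $D_2$ to a compactification of $U$.}

This is necessary because $X_2\to X_0$ need not be an isomorphism over $Z$. Let $X_3\to X_0$ be the blow-up of $\mcal I+\OO(-D_0)$. It is a compactification of $U$. Let $Z_3\subset X_3$ be the closure of $Z$, and let $\Omega\subset X_3$ be the open set where $\mcal I\cdot\OO_{X_3}\subset\OO(-D_0)$.

We have $Z_3\subset\Omega$. Indeed, at any point the invertible ideal $\mcal I\cdot\OO_{X_3}+\OO(-D_0)$ is generated either by an equation of $D_0$ or by a local section of $\mcal I$. At a point of $Z_3$ the second case cannot occur, because this ideal is trivial along $Z$, whereas sections of $\mcal I$ vanish there. By \eqref{compare}, on any compactification of $V$ which dominates $X_2$ and $X_3$ we have $H\geq D_0$ over $\Omega$. Hence
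\begin{equation}\label{omega}
D_2=D_0\quad\text{over }\Omega.
\end{equation}

Choose an ideal $\fd$ on $X_3$, trivial on $V$, whose blow-up $X_4$ dominates $X_2$. On $X_3\setminus Z_3$ the zero locus of $\fd$ lies in $\Supp D_0$, so $\OO(-kD_0)\subset\fd$ on this open set for some $k>0$. Let $X\to X_3$ be the blow-up of $\fd+\OO(-kD_0)$. This ideal is trivial on $U$, so $X$ is a compactification of $U$. Moreover $X$ agrees with $X_4$ over $X_3\setminus Z_3$.

By \eqref{omega}, the divisor $D_2$ over $X_3\setminus Z_3$ and the divisor $D_0$ over $\Omega$ glue to a boundary divisor $D$ on $X$. Again by \eqref{omega}, $D$ and $D_2$ have the same pullback to any compactification of $V$ dominating $X$ and $X_4$. Using both parts of Lemma \ref{almost}, we find that $D-A$ is $q$-almost ample on $X$.

Finally, $X\to X_0$ is an admissible blow-up for $U$. Let $F$ be its exceptional divisor. For $m\gg0$ the class $mA-F$ is ample, so
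\[
mD-F=m(D-A)+(mA-F)
\]
is $q$-ample. For $m\gg0$ it is also a boundary divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strat}]
An affine scheme has $\amp=0$, as one sees by taking its closure in a projective space. Induction on the length of a stratification, using Theorem \ref{stratum}, gives $\amp(U)\leq\asn(U)$. The statement about a given compactification then follows from Proposition \ref{cofinal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Let $U_d$ be the varieties built from $\P^q$ in the proof of Theorem \ref{main}, and put $U=U_{r+1}\times\A^{n-r-1}$. This is affine over $U_{r+1}$ and contains $U_{r+1}$ as a closed subvariety. So $\cd(U)=q$, and $\amp(U)\geq r$ by \eqref{closed}.

Choose a smooth compactification of $U_{r+1}$ with a boundary divisor $B$, which is necessarily nonzero. Take general very ample divisors $H_1,\dots,H_r$ and put $Z_k=U_{r+1}\cap H_1\cap\dots\cap H_k$. For $k<r$ the set $Z_k\setminus Z_{k+1}$ is the complement of a Cartier divisor in an affine variety, so it is affine. The set $Z_r$ is an irreducible curve which is not complete, so it is affine too. Thus $\asn(U)\leq\asn(U_{r+1})\leq r$, and Theorem \ref{strat} gives $\amp(U)=\asn(U)=r$.

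For the last assertion we use the perverse t-structure with coefficients in $\Z/\ell$. Artin's theorem says that derived direct image by an affine morphism preserves ${}^pD^{\leq0}$ \cite[Thm 4.1.1]{BBD}. For a variety $T$, let $e(T)$ be the least integer such that $H^i(T,K)=0$ for all $i>e(T)$ and all $K\in{}^pD^{\leq0}(T)$. Then $e(\P^q)\leq q$, and $e(T')\leq e(T)$ whenever $T'$ is affine over $T$.

Let $\iota:Z\to U_{d+1}$ be the affine divisor of Proposition \ref{step}, and let $j$ be the inclusion of its complement, which is an affine morphism. For $K\in{}^pD^{\leq0}(U_{d+1})$, the distinguished triangle
\[
\iota_*\iota^!K\to K\to Rj_*j^*K\to
\]
shows that $\iota^!K\in{}^pD^{\leq1}(Z)$. Since $Z$ is affine, $H^i(Z,\iota^!K)=0$ for $i>1$. Hence $e(U_{d+1})\leq\max\{1,e(U_d)\}$, and so $e(U)\leq q$. It remains to note that $\mcal G[n]\in{}^pD^{\leq0}(U)$ for every constructible sheaf $\mcal G$.
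\end{proof}

A scheme covered by $m+1$ affine open sets has $\asn\leq m$. So the case $q=1$, $r=n-1$ of Corollary \ref{all} gives smooth $n$-folds which satisfy the coherent and constructible vanishing bounds of a union of two affines, but which cannot be covered by fewer than $n$.

\section{Further Questions}

The second inequality in Theorem \ref{strat} can also be strict. Let $U$ be the complement of the Veronese surface $Y\subset\P^5$. By \cite[Section 7]{Ott}, $Y$ is an ample subvariety, so $\amp(U)\leq2$. The hyperplane class restricts to zero in $H^2(Y,\Z/2)$, so $H^2_c(U,\Z/2)\neq0$, and by duality $H^8(U,\Z/2)\neq0$. The triangle used above shows that $e(U)\leq\asn(U)$, so $\asn(U)\geq3$. In this example the gap is explained by torsion, which suggests the following.

\begin{question}
Is $\asn(U)$ bounded by a function of $\amp(U)$ and the largest of the numbers $e(U)$, as the prime $\ell$ varies?
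\end{question}

The varieties of Theorem \ref{main} contain complete curves, and their construction relies on divisors with negative normal bundle. We do not know whether these features can be avoided.

\begin{question}
Does $\cd(U)=\amp(U)$ hold when $U$ is quasi-affine, or when $U$ is an open subset of $\P^n$?
\end{question}

\end{document}
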